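\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rpp}{\mathbb R P^2}
\newcommand{\cpp}{\mathbb C P^2}
\newcommand{\cpl}{\mathbb C P^1}
\newcommand{\rpl}{\mathbb R P^1}
\newcommand{\ra}{\mathbb R A}
\newcommand{\ca}{\mathbb C A}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sminus}{\smallsetminus}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}

\title[Viro's Formula for Whitney Number]{Viro's Formula for Whitney Number\\
via Imaginary Parts of Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Viro's formula computes the Whitney number of a closed real algebraic plane
curve of type I from the points at infinity of a half of its
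complexification. We prove it by applying the argument principle to the
imaginary part of the position vector.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Whitney Number}\label{s1.1}
When a point travels once along an oriented immersed circle in $\R^2$, its
velocity makes an integer number of counter-clockwise turns. The sum of these
integers over the circles of a closed oriented immersed curve $C$ is the
{\it Whitney number\/} $w(C)$. Viro \cite{V} discovered that for a real
algebraic curve with a complex orientation it can be read off from the
imaginary points at infinity. This note gives a short elementary proof of his
theorem.

\subsection{The Curves}\label{s1.2}
Let $A$ be an irreducible real algebraic curve in the affine plane. Write $\ra$
for its real point set and $\ca\subset\cpp$ for the complex point set of its
projective closure. The hypotheses are those of \cite{V}:
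\begin{enumerate}
\item $\ra$ is compact;
\item the only real singularities of $\ca$ are ordinary double points with both
branches real;
\item $A$ is of {\it type I\/}, that is, $\ra$ bounds in $\ca$ modulo 2.
\end{enumerate}
Imaginary singularities and tangencies with the line at infinity may be
arbitrary. By (2), each real point of $\ca$ lies on a smooth real branch, so by
(1) no such point is at infinity.

\subsection{Halves of the Curve}\label{s1.3}
By (3), $\ra$ divides $\ca$ into two complex conjugate halves. Choose one and
call it $\ca_+$. It is oriented by its complex structure, and the resulting
orientation of its boundary $\ra$ is called a {\it complex orientation\/}, see
Rokhlin \cite{R}.

\subsection{Halves of the Line at Infinity}\label{s1.4}
Let $x,y$ be the coordinates in $\C^2$, embedded in $\cpp$ as the set of points
$(1:x:y)$. The line at infinity $\cpl_\infty$ is parametrized by the slope
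$\lambda\in\C\cup\{\infty\}$ of its points $(0:1:\lambda)$. Its real circle
$\rpl_\infty$ bounds two hemispheres. The one inducing the counter-clockwise
orientation on $\rpl_\infty$ is denoted by $\cpl_{\infty+}$, the other by
$\cpl_{\infty-}$. Counter-clockwise rotation of a real line increases its
slope, so the interior of $\cpl_{\infty\pm}$ is the half-plane
$\pm\im\lambda>0$.

\subsection{Main Result (Viro \cite{V})}\label{s1.5}
{\it If $A$ satisfies conditions {\rm(1)--(3)} and $\ra$ is oriented as the
boundary of $\ca_+$, then}
\[
w(\ra)=\ca_+\circ\cpl_{\infty+}-\ca_+\circ\cpl_{\infty-}.
\]

Here $\ca_+\circ\cpl_{\infty\pm}$ is the sum of the intersection multiplicities
with $\cpl_\infty$ of the branches of $\ca_+$ centered in $\cpl_{\infty\pm}$.

\subsection{Earlier Work}\label{s1.6}
The proof in \cite{V} follows the intersection of $\ca_+$ with the halves of a
line moving in a generic real pencil. A spherical blow up of $\cpp$ along
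$\rpp$ shows that the intersection numbers are constant between tangencies, and
a theorem of Fiedler \cite{F} gives their jumps. We need no pencil, general
position or blow up, and do not use Fiedler's theorem.

The ingredients of our argument are known from other settings. Multiplication
by $i$ turns the velocity of $\ra$ into a vector pointing into $\ca_+$. This
observation underlies Rokhlin's complex orientation formula \cite{R}, and also
the description of the blow up in \cite{V}. For curves in a torus, Mikhalkin
\cite{M} relates the logarithmic rotation number to the degree of the map given
by the doubled arguments of the coordinates. Itenberg and Shustin \cite{IS}
recast his formula in terms of intersections with real quadrants and halves of
toric divisors. The map $v$ below is an additive counterpart of Mikhalkin's
map. For a quadrature domain with Schwarz function $\sigma$, it is a constant
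multiple of $z-\overline{\sigma(z)}$, whose zeros were counted by Gustafsson
\cite{G} and Sakai \cite{S}. Lemma \ref{L2} is an instance of the usual way of
finding the index of a harmonic map at a pole, cf.\ \cite{SZ}.

\subsection{Idea of Proof and Organization of Paper}\label{s1.7}
The vector $v=(\im x,\im y)$ is non-zero at every imaginary affine point of
$\ca_+$. Close to $\ra$ it points almost along the velocity of $\ra$, and so
makes $w(\ra)$ turns. Around a point of multiplicity $m$ in $\cpl_{\infty\pm}$
it makes $\pm m$ turns. As it has no zeros in between, the two counts agree.

Section \ref{s2} recalls two properties of winding numbers. The two counts are
made in Section \ref{s3} and compared in Section \ref{s4}.

\section{Digression on Winding Numbers}\label{s2}

For an oriented closed curve $\Gamma$ and a smooth map
$u:\Gamma\to\R^2\sminus0$, let $\wind(u,\Gamma)$ be the degree of
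$u/|u|:\Gamma\to S^1$. It equals $\frac1{2\pi}\int_\Gamma u^*d\theta$, where
$\theta$ is the polar angle.

\subsection{Rouch\'e Principle}\label{s2.1}
{\it If $|u_1-u_0|<|u_0|$ on $\Gamma$, then
$\wind(u_1,\Gamma)=\wind(u_0,\Gamma)$.} Indeed, the linear homotopy between
$u_0$ and $u_1$ avoids $0$.

\subsection{Argument Principle}\label{s2.2}
{\it If $\Sigma$ is a compact oriented surface and $u:\Sigma\to\R^2\sminus0$ is
smooth, then $\wind(u,\p\Sigma)=0$.} This is the Stokes formula for the closed
form $u^*d\theta$.

\section{Imaginary Part of Position Vector}\label{s3}

\subsection{Where It Vanishes}\label{s3.1}
Let $\nu:\C\bar A\to\ca$ be the normalization. All branches of $\ca$ at real
points are real and smooth. Hence $\nu^{-1}(\rpp)$ is the real point set
$\R\bar A$ of the normalization, a disjoint union of circles which $\nu$
immerses onto $\ra\subset\R^2$. Since $\nu$ is bijective outside a finite set,
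$\ca_+$ lifts to a compact surface $S\subset\C\bar A$ with $\p S=\R\bar A$.

The set $P=S\cap\nu^{-1}(\cpl_\infty)$ is finite and lies in the interior of
$S$. Regard $x$ and $y$ as holomorphic functions on $S\sminus P$, and put
\[
v=(\im x,\im y):S\sminus P\to\R^2 .
\]
A zero of $v$ is a point mapped by $\nu$ to $\R^2$. Thus {\it $v$ vanishes only
on $\p S$.}

\subsection{How It Turns near the Real Curve}\label{s3.2}
Parametrize a component of $\p S$ by $s\in\R/\Z$ in accordance with the
boundary orientation, and let $\gamma(s)\in\R^2$ be the corresponding immersed
circle of $\ra$. The vector $i\,\p/\p s$ points into $S$. So the component has
a smooth collar with coordinates $(s,t)$, $t\ge0$, such that
$\p/\p t=i\,\p/\p s$ along the boundary $t=0$. Let $C_\varepsilon$ be the
circle $t=\varepsilon$, oriented by $s$.

\begin{lemma}\label{L1}
For small $\varepsilon>0$, $\ \wind(v,C_\varepsilon)=w(\gamma)$.
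\end{lemma}

\begin{proof}
Since $x$ and $y$ are holomorphic, at $t=0$ we have
$\p_t(x,y)=i\,\p_s(x,y)=i\gamma'(s)$. Both $\gamma$ and $\gamma'$ are real, so
the Taylor formula gives
\[
v(s,\varepsilon)=\varepsilon\gamma'(s)+O(\varepsilon^2)
\]
uniformly in $s$. As $|\gamma'|$ is bounded away from zero, Section \ref{s2.1}
shows that $v(\,\cdot\,,\varepsilon)$ has the same winding number as $\gamma'$.
\end{proof}

\subsection{How It Turns near Infinity}\label{s3.3}
Let $p\in P$. The point $\nu(p)$ is not real, so $\nu(p)=(0:1:\lambda_p)$ with
$\lambda_p\in\C\sminus\R$. Let $m_p$ be the intersection multiplicity of the
branch at $p$ with $\cpl_\infty$. Let $D_p\subset S$ be a coordinate disk
centered at $p$, with the complex orientation.

\begin{lemma}\label{L2}
For small $D_p$, $\ \wind(v,\p D_p)=m_p\sign\im\lambda_p$.
\end{lemma}

\begin{proof}
Near $\nu(p)$ the functions $1/x$ and $y/x$ are coordinates in $\cpp$, and
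$\cpl_\infty$ is given by $1/x=0$. Therefore $x$ has a pole of order $m_p$ at
$p$, whence $\wind(x,\p D_p)=-m_p$. Also $y/x\to\lambda_p$ at $p$, whence
\[
v=T(x)+o(|x|),\quad\text{where}\quad T(x)=(\im x,\im(\lambda_px)).
\]
The $\R$-linear map $T:\C\to\R^2$ takes $1$ to $(0,\im\lambda_p)$ and $i$ to
$(1,\operatorname{Re}\lambda_p)$, so $\det T=-\im\lambda_p\ne0$. In particular,
$|T(x)|\ge c|x|$ for some $c>0$, and Section \ref{s2.1} applies:
\[
\wind(v,\p D_p)=\wind(T(x),\p D_p)=-m_p\sign\det T=m_p\sign\im\lambda_p .
\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{s4}

Remove from $S$ a thin collar $0\le t<\varepsilon$ of each boundary component
and the interior of a small disk $D_p$ for each $p\in P$. What remains is a
compact oriented surface on which $v$ is smooth and has no zeros. Its boundary
consists of the circles $C_\varepsilon$ and the circles $\p D_p$, the latter
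with reversed orientation. By Section \ref{s2.2} and Lemmas \ref{L1} and
\ref{L2},
\[
w(\ra)=\sum_{p\in P}m_p\sign\im\lambda_p .
\]
By Section \ref{s1.4}, the points with $\im\lambda_p>0$ contribute
$\ca_+\circ\cpl_{\infty+}$ to this sum, and those with $\im\lambda_p<0$
contribute $-\ca_+\circ\cpl_{\infty-}$. \qed

\end{document}
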